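\documentclass[aps,amsmath,amssymb,twocolumn]{revtex4}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\M}{{\cal M}}
\newcommand{\Hs}{{\cal H}}
\newcommand{\En}{{\cal E}}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\me}[3]{\langle #1\vert #2\vert #3\rangle}
\newcommand{\head}[1]{\bigskip\noindent{\it #1}\bigskip}

\begin{document}

\title{Maximal entanglement of a ball and the threshold of gravitational collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest entanglement that a ball can share with its exterior at given energy, in any conformal field theory obeying the Stefan-Boltzmann law. The entanglement is measured in the continuum, by half the mutual information across a thin shell, and the energy depends only on the state of the ball. When the shell is much wider than a thermal wavelength, the maximum is asymptotically half the thermal entropy of the theory on a sphere at twice that energy. No box, cutoff or splitting of the Hamiltonian is used. At the collapse threshold this turns the $A^{3/4}$ estimate of 't~Hooft and of Buniy and Hsu into a theorem for interacting fields, with a sharp coefficient. The upper bound follows from an inequality that needs only causality and the density of states.
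\end{abstract}

\maketitle

A black hole of horizon area $A$ has entropy $A/4G$ \cite{BH}. Matter that has not collapsed seems to hold much less. 't~Hooft noticed that a gas in a ball of radius $R$, with energy below $R/2G$, has entropy at most of order $A^{3/4}$ \cite{tHooft}. Buniy and Hsu \cite{BuH} argued that the same limit governs entanglement: once collapse is forbidden, the bulk part of the entanglement entropy falls from volume scaling to $A^{3/4}$, or to $A^{(d-1)/d}$ in $d$ spacetime dimensions. Their derivation puts the region in a box, drops its coupling to the exterior, and uses the density of states of a gas. In a continuum theory, however, a region has no Hilbert space or Hamiltonian of its own, and its entanglement entropy diverges \cite{area}.

Later work has met these difficulties in part. Casini derived a continuum form of the Bekenstein bound from the positivity of relative entropy \cite{Casini}, and related bounds hold for relative entropies and channel capacities \cite{Longo,HW}. These are linear in the energy, so at the collapse threshold they give $A$ rather than $A^{3/4}$. Nuclearity estimates bound the entanglement of separated regions in the vacuum and other special states \cite{HS,PW}, but do not give its growth with the energy of a general state. On a lattice, entanglement has been bounded by the density of states or by thermal entropy \cite{lattice}. The closest result is that of Garratt and Abanin \cite{GA}, who bound half-system entanglement by the thermal entropies of two overlapping subsystems, and show that this is optimal under reflection symmetry. Their proof divides the Hamiltonian between the subsystems. Their bound includes the ground state area term, so it diverges as the lattice spacing is removed.

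Here we solve the maximization problem of \cite{BuH} asymptotically in the continuum, for free and interacting conformal theories alike. We define a local energy, construct highly entangled states, relate the local energy to the cost of preparing a state, and prove a matching upper bound.

Our notation is as follows. The theory has $d\ge2$ spacetime dimensions and is described by its local observable algebras on the Hilbert space $\Hs$ of a unique vacuum $\Omega$. Region B is a ball of radius $R$, with algebra $\M$, and region A is its exterior. The concentric ball of radius $(1-\epsilon)R$ has algebra $\M_\epsilon$. Let $P$ be the Minkowski Hamiltonian and $\tilde P=\int x^2T_{00}$ the corresponding special conformal generator. Both are positive. The operator
\begin{equation}
L=\tfrac12\,(RP+\tilde P/R)
\end{equation}
is the Hamiltonian on the unit sphere $S^{d-1}$, in the frame where B is a hemisphere. Our one dynamical assumption is the Stefan-Boltzmann law: $Z(\beta)=\tr e^{-\beta L}$ is finite, and $\ln Z\sim\kappa\beta^{1-d}$ as $\beta\to0$, with $\kappa>0$. The thermal entropy at energy $u$ then obeys
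\begin{equation}
s(u)=\inf_{\beta>0}\,[\beta u+\ln Z(\beta)]\sim\sigma u^a,\qquad a=\frac{d-1}{d},
\label{s}
\end{equation}
for large $u$, where $\sigma=d\kappa^{1/d}(d-1)^{-a}$. Since $L$ has a simple ground state and a gap, there is also a constant $\bar\sigma$ with $s(u)\le\bar\sigma u^a$ for all $u\ge0$.

We will use the following published facts. Let $\Delta$ and $J$ be the modular operator and conjugation of $(\M,\Omega)$.

(i) The commutant $\M'$ is the algebra of the opposite hemisphere, and \cite{BGL}
\begin{equation}
L=RP+\frac{1}{2\pi}\ln\Delta .
\label{mod}
\end{equation}

(ii) If $D_t$ is the dilation that shrinks B by $e^{-t}$, then for $x\in\M$ and $t\ge0$,
\begin{equation}
e^{-tL}\Delta^{1/4}x\Omega=\Delta^{1/4}(D_txD_t^\dagger)\,\Omega .
\label{bdl}
\end{equation}
This is Theorem 2.1 of \cite{BDL}, applied to the M\"obius group generated by $P$ and $\tilde P$. As shown there, (\ref{bdl}) and $Z<\infty$ imply the split property: a type I factor lies between the algebras of any two concentric balls of different radii.

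(iii) The natural cone, which is the closure of $\Delta^{1/4}\M_+\Omega$, is self-dual, is fixed pointwise by $J$, and is the same for $\M'$ as for $\M$. Each positive normal functional $\rho$ on $\M$ is represented by a unique vector $\xi_\rho$ in the cone, which depends continuously on $\rho$. Each $J$-invariant vector is a difference of two cone vectors with orthogonal supports \cite{cone}. The vector $\xi_\rho$ is the continuum version of the purification $\rho^{1/2}$.

For commuting algebras we define $I(\M_1:\M_2)$ as the largest mutual information that can be transferred to finite registers. That is, it is the supremum of the mutual information of the state $x\otimes y\mapsto\langle\gamma_1(x)\gamma_2(y)\rangle$ over unital completely positive maps $\gamma_i$ from matrix algebras into $\M_i$. For split pairs of hyperfinite algebras this is the usual relative entropy definition. The entanglement and the energy of a normal state $\rho$ of B are
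\begin{equation}
S_\epsilon(\rho)=\tfrac12 I(\M_\epsilon:\M')_{\xi_\rho},\qquad
U(\rho)=\tfrac12\me{\xi_\rho}{L}{\xi_\rho}.
\label{def}
\end{equation}
The first is the standard mutual information regulator for entanglement entropy \cite{CHMY}. In a cutoff theory it reduces to the entanglement entropy when the shell is empty. It also bounds the distillable entanglement \cite{CW}.

The choice of purification does not affect $S_\epsilon$. Suppose $\Psi\in\Hs\otimes{\cal K}$ is another one, and let $V$ be the partial isometry $x\xi_\rho\mapsto(x\otimes1)\Psi$, $x\in\M$. Then $y\mapsto V^\dagger yV+\me{\Psi}{y}{\Psi}(1-V^\dagger V)$ is a unital completely positive map from the commutant of $\M\otimes1$ into $\M'$, and it preserves all correlations with $\M$. The same argument runs in reverse. Thus $S_\epsilon$ counts entanglement with everything outside B, including the abstract qubits of \cite{BuH}.

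Let $\Sigma_\epsilon(U)$ be the supremum of $S_\epsilon(\rho)$ over states with $U(\rho)\le U$. Our result has two parts. For all $U\ge0$, $0<\epsilon<1$ and $W>0$,
\begin{equation}
\Sigma_\epsilon(U)\le\tfrac12\,s(2U+W)\quad\text{if}\quad \epsilon W\ge6d\bar\sigma(2U+W)^a .
\label{upper}
\end{equation}
If $U\to\infty$ and $\epsilon\to0$ with $\epsilon U^{1/d}\to\infty$, then
\begin{equation}
\Sigma_\epsilon(U)=\big(\tfrac12+o(1)\big)\,\sigma\,(2U)^{(d-1)/d}.
\label{main}
\end{equation}
The last condition says that the shell is many thermal wavelengths thick.

\head{The energy of region B}

The quantity $U/R$ replaces $\tr\rho_{\rm B}H_{\rm B}$ of \cite{BuH}. It depends only on the state of B, is nonnegative, and vanishes only for the vacuum. We now show that it never exceeds the share of the total energy left by the exterior. For any density matrix $\varrho$ on $\Hs$,
\begin{equation}
U_{\rm B}+U_{\rm A}\le\tr\varrho L ,
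\label{share}
\end{equation}
where $U_{\rm B}$ and $U_{\rm A}$ are defined by (\ref{def}) from the restrictions of $\varrho$ to $\M$ and $\M'$.

Fix $t>0$. For a rectangular matrix $Y$ with entries in $\Hs$, put $(Y^*)_{ij}=JY_{ji}$ and
\begin{equation}
q(Y)=\sum_{ij}\me{Y_{ij}}{1-e^{-tL}}{Y_{ij}}\ge0 .
\end{equation}
If $Y$ has $p$ rows, it defines a positive functional on $\M\otimes M_p$,
\begin{equation}
\varphi_Y([x_{ij}])=\sum_{ijk}\me{Y_{ik}}{x_{ij}}{Y_{jk}} .
\end{equation}
Fact (iii) applies to $\M\otimes M_p$ acting on $p\times p$ matrices, with conjugation $Y\mapsto Y^*$. The cone is the closure of the matrices $[\Delta^{1/4}x_{ij}\Omega]$ with $[x_{ij}]\ge0$. By (\ref{bdl}), $e^{-tL}$ acting entrywise preserves every such cone. In particular it commutes with $J$, so $q(Y^*)=q(Y)$. Write $\En(\varphi)=q(\xi_\varphi)$.

The first step is the Beurling-Deny argument from the theory of Dirichlet forms \cite{Cip}. Decompose
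\begin{equation}
X=\begin{pmatrix}0&Y\\ Y^*&0\end{pmatrix}=X_+-X_-
\end{equation}
as in (iii). Because the supports are orthogonal, $X_++X_-$ induces the same functional as $X$, namely $\varphi_Y\oplus\varphi_{Y^*}$. By uniqueness it equals $\xi_{\varphi_Y}\oplus\xi_{\varphi_{Y^*}}$. Self-duality gives $q(X)-q(X_++X_-)=4\me{X_+}{e^{-tL}}{X_-}\ge0$. Hence
\begin{equation}
\En(\varphi_Y)+\En(\varphi_{Y^*})\le2q(Y).
\label{BD}
\end{equation}

The second step is to show that a partial trace lowers $\En$. Let $\varphi_1$ be a positive normal functional on $\M\otimes M_p\otimes M_m$, and $\varphi_0$ its restriction to $\M\otimes M_p$. Rearrange the entries of $\xi=\xi_{\varphi_1}$ as
\begin{equation}
Y_{i,(j\beta\alpha)}=\xi_{(i\alpha),(j\beta)} ,
\end{equation}
where $i,j$ take $p$ values and $\alpha,\beta$ take $m$ values. Then $q(Y)=\En(\varphi_1)$ and $\varphi_Y=\varphi_0$. Since $\xi^*=\xi$, the functional $\varphi_2=\varphi_{Y^*}$ on $\M\otimes M_{pm}\otimes M_m$ restricts to $\varphi_1$. We can therefore repeat the construction with the pair $(\varphi_1,\varphi_2)$, and so on. By (\ref{BD}),
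\begin{equation}
\En(\varphi_{k-1})+\En(\varphi_{k+1})\le2\En(\varphi_k),\qquad k\ge1 .
\end{equation}
An infinite concave sequence of nonnegative numbers cannot decrease. Thus $\En(\varphi_0)\le\En(\varphi_1)$.

Now let $\varrho=\sum_{k=1}^m\ket{\psi_k}\langle\psi_k\vert$, and take $Y$ to be the row $(\psi_1,\dots,\psi_m)$. Then $\varphi_Y$ is the state of B. The restriction of $\varphi_{Y^*}$ to $\M$ is the image under $J$ of the state of A, and has the same cone vector. The two steps give
\begin{equation}
\En(\varrho|_\M)+\En(\varrho|_{\M'})\le2\tr\varrho\,(1-e^{-tL}).
\end{equation}
This extends to all $\varrho$ by continuity. Dividing by $2t$ and letting $t\to0$ proves (\ref{share}), by monotone convergence.

\head{Construction of highly entangled states}

As in \cite{BuH}, we begin with a state of large entropy and purify it. The new task is to find a cut such that little of the correlation is lost in the shell.

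Truncate the Gibbs state of mean energy $u$ to a finite number of low levels. This gives a finite rank $\varrho$ with $\tr\varrho L\le u$ and entropy $S_{\rm Q}\ge s(u)-1$. Purify it with a finite system Q. Let $\M(\lambda)$ be the algebra of the ball of radius $Re^\lambda$, and set
\begin{equation}
I_{\rm in}(\lambda)=I(\M(\lambda):{\rm Q}),\quad I_{\rm out}(\lambda)=I(\M(\lambda)':{\rm Q}).
\end{equation}
The function $I_{\rm in}$ is nondecreasing and lies between $0$ and $2S_{\rm Q}$.

For a type I factor $\cal F$, purity of the total state gives $I({\cal F}:{\rm Q})+I({\cal F}':{\rm Q})=2S_{\rm Q}$. This is elementary in finite dimensions, and it extends by continuity because Q is finite \cite{AF}. Put $\ell=-\ln(1-\epsilon)$. Choosing $\cal F$ between $\M(\lambda+\ell)$ and $\M(\lambda+2\ell)$, we get
\begin{equation}
I_{\rm in}(\lambda+2\ell)+I_{\rm out}(\lambda+\ell)\ge2S_{\rm Q}.
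\end{equation}
For small $\epsilon$ let $m=\lfloor\ell^{-1/2}\rfloor$. The intervals $[\lambda-\ell,\lambda+2\ell]$ with $\lambda=0,3\ell,\dots,3(m-1)\ell$ do not overlap, so $I_{\rm in}$ grows by at most $2S_{\rm Q}/m$ across one of them. For that value of $\lambda$,
\begin{equation}
I_{\rm in}(\lambda-\ell)+I_{\rm out}(\lambda+\ell)\ge2S_{\rm Q}(1-1/m).
\label{pigeon}
\end{equation}

The ball of radius $Re^\lambda$ and its complement are both conformal images of B. In either case $L$ is carried to $L_\lambda=\frac12(e^\lambda RP+e^{-\lambda}\tilde P/R)\le e^\lambda L$. The algebra $\M_\epsilon$ is carried to $\M(\lambda-\ell)$ in the first case and to $\M(\lambda+\ell)'$ in the second. Let $U_1$ and $U_2$ be the energies of these two regions in the state $\varrho$. Since Q lies outside both, the two terms in (\ref{pigeon}) are at most $2\Sigma_\epsilon(U_1)$ and $2\Sigma_\epsilon(U_2)$. Together with (\ref{share}), this gives
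\begin{eqnarray}
\Sigma_\epsilon(U_1)+\Sigma_\epsilon(U_2)&\ge&(1-1/m)\,(s(u)-1),\nonumber\\
U_1+U_2&\le&e^{3\sqrt\ell}\,u .
\label{lower}
\end{eqnarray}

\head{Gedanken preparation inside region B}

Suppose an experimenter starts from the vacuum and acts only in B, with any number of auxiliary qubits. The resulting state $\varrho$ of the field agrees with the vacuum on $\M'$; it is a vacuum-outside-$R$ state in Page's sense \cite{Page}. Let its ordinary energy be $E=\tr\varrho P$. We assume that $v=\tr\varrho L$ is finite, but make no assumption about its size. The generators in (\ref{mod}) are bounded relative to $L$, so that equation may be averaged in $\varrho$.

Take a purification $\Psi=\sum_k\psi_k\otimes\ket{k}$ in the Schmidt basis, so that $p_k=\Vert\psi_k\Vert^2$ are the eigenvalues of $\varrho$. The map $y\Omega\mapsto(y\otimes1)\Psi$, $y\in\M'$, is an isometry, and its components $b_k$ commute with $\M'$ \cite{Licht}. Thus $\psi_k=b_k\Omega$ with $b_k\in\M$ and $\Vert b_k\Vert\le1$. It follows that $\Vert\Delta^{1/2}\psi_k\Vert=\Vert b_k^\dagger\Omega\Vert\le1$. Jensen's inequality for each normalized $\psi_k$ now yields
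\begin{equation}
\tr\varrho\ln\Delta\le-\sum_kp_k\ln p_k\le s(v).
\end{equation}
By (\ref{mod}), $v\le RE+s(v)/2\pi$. Since $s(v)\le\bar\sigma v^a$ with $a<1$, Eq.~(\ref{share}) gives
\begin{equation}
U\le v\le RE+O\big((RE)^a+1\big).
\label{prep}
\end{equation}
Whatever is done afterwards to the qubits or to the exterior leaves the state of B unchanged, so (\ref{prep}) continues to hold.

\head{Causal resolution}

The upper bound is a case of a more general statement, which involves no conformal symmetry and no restriction on the shape of the regions. Let $H\ge0$ be any Hamiltonian with discrete spectrum whose thermal entropy, defined as in (\ref{s}), satisfies $s(u)\le\bar\sigma u^a$. Suppose that
\begin{equation}
[x(t),y]=0,\qquad x\in\M_1,\ y\in\M_2,\ |t|\le\delta,
\label{causal}
\end{equation}
where $x(t)=e^{iHt}xe^{-iHt}$. We claim that in every pure state $\psi$ with $\langle H\rangle\le u$, and for $W>0$,
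\begin{equation}
I(\M_1:\M_2)\le s(u+W)\quad\text{if}\quad\delta W\ge6d\bar\sigma(u+W)^a .
\label{general}
\end{equation}
There are three steps. A short expansion in products limits the mutual information. Causality supplies such an expansion. Taking many copies removes the energy fluctuations and the additive constants.

First, let $r$ be a bipartite density matrix of finite dimension, with marginals $r_1$ and $r_2$. Suppose that
\begin{equation}
r=\sum_{k\ge1}\phi_k\otimes\chi_k,\qquad\sum_{k>N}\big(\Vert\phi_k\Vert_1\Vert\chi_k\Vert_1\big)^{1/2}\le1,
\label{exp}
\end{equation}
where $\phi_k$ and $\chi_k$ are arbitrary matrices. Then its mutual information obeys
\begin{equation}
I(r)\le\ln[\,9(N+1)\,].
\label{rank}
\end{equation}

To prove this, rescale so that $\Vert\phi_k\Vert_1=\Vert\chi_k\Vert_1=\eta_k$, and define
\begin{equation}
\tau_1=r_1+\sum_{k>N}\big(|\phi_k|+|\phi_k^\dagger|\big),
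\end{equation}
with $\tau_2$ built in the same way from $r_2$ and $\chi_k$. Each has trace at most 3. If necessary, add a multiple of the identity to make them invertible, and send it to zero at the end. Put
\begin{equation}
\tilde r=(\tau_1\otimes\tau_2)^{-1/4}\,r\,(\tau_1\otimes\tau_2)^{-1/4}.
\end{equation}
The mutual information is the least relative entropy to a product state, and relative entropy is at most the sandwiched R\'enyi divergence of order 2 \cite{Renyi}. Hence $I(r)\le\ln(9\Vert\tilde r\Vert_2^2)$. Here $\Vert\tilde r\Vert_2^2=\sum_kc_k^2$, where $c_1\ge c_2\ge\cdots$ are the singular values of the bilinear form $\tr\tilde r(X\otimes Y)$ in the Hilbert-Schmidt norms.

All the $c_k$ are at most 1, much as for quantum maximal correlation \cite{Beigi}. To see this, consider $F(z)=\tr r(x_z\otimes y_z)$, where
\begin{equation}
x_z=\tau_1^{-z/2}X\tau_1^{(z-1)/2},\qquad y_z=\tau_2^{(z-1)/2}Y\tau_2^{-z/2}.
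\end{equation}
On ${\rm Re}\,z=0$, the Schwarz inequality and $r_i\le\tau_i$ give
\begin{equation}
|F|^2\le\tr(\tau_1x_z^\dagger x_z)\,\tr(\tau_2y_zy_z^\dagger)=\Vert X\Vert_2^2\Vert Y\Vert_2^2 .
\end{equation}
On ${\rm Re}\,z=1$ the same bound follows with the opposite ordering. The three lines theorem extends it to $z=\frac12$, which is the assertion.

For $k>N$, use the polar decomposition to write $\phi_k=|\phi_k^\dagger|^{1/4}\,w|\phi_k|^{1/2}\,|\phi_k|^{1/4}$. The square root is operator monotone, so $\tau_1^{-1/4}|\phi_k^\dagger|^{1/4}$ and $|\phi_k|^{1/4}\tau_1^{-1/4}$ are contractions. Thus $\Vert\tau_1^{-1/4}\phi_k\tau_1^{-1/4}\Vert_2\le\eta_k^{1/2}$, and likewise for $\chi_k$. The form $\tilde r$ is therefore within Hilbert-Schmidt distance $\sum_{k>N}\eta_k\le1$ of a form of rank at most $N$. This implies $\sum_{k>N}c_k^2\le1$. Hence $\Vert\tilde r\Vert_2^2\le N+1$, which proves (\ref{rank}).

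Second, we separate frequencies, adapting a device used for the vacuum in \cite{BDF}. Let $h$ be an even probability density of the form $h(\omega)=C\int e^{i\omega t}d\nu(t)$, where $\nu$ is a probability measure on $[-\delta,\delta]$. Define the smoothed step
\begin{equation}
f(\omega)=\int_\omega^\infty h(\omega')\,d\omega',\qquad f(\omega)+f(-\omega)=1.
\end{equation}
Let $\ket{j}$ be the energy eigenstates, with $E_1\le E_2\le\cdots$, and let $\psi$ be a finite combination of them. Inserting eigenstates, we have
\begin{equation}
\langle y\,x(t)\rangle=\int e^{i\omega t}d\mu(\omega),\quad\langle x(t)\,y\rangle=\int e^{i\omega t}d\mu'(\omega),
\end{equation}
with finite complex measures $\mu$ and $\mu'$. By (\ref{causal}), $\mu-\mu'$ annihilates constants and every translate of $h$. By Fubini's theorem it annihilates $f$. So $\langle yx\rangle=\int f(\omega)\,d\mu+\int f(-\omega)\,d\mu'$, which reads
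\begin{equation}
\langle yx\rangle=\sum_j\Big[\me{\psi}{y}{j}\me{j}{x}{\psi_j}+\me{\psi_j}{x}{j}\me{j}{y}{\psi}\Big],
\label{ident}
\end{equation}
where now $\psi_j=f(E_j-H)\psi$. If $\psi$ is normalized and contains no energies above $E_*$, then $\Vert\psi_j\Vert\le f(E_j-E_*)$. Each level thus contributes two products of functionals, and in each product the norms multiply to at most $f(E_j-E_*)$.

Third, take the state $\psi$ of (\ref{general}) and fix maps $\gamma_1,\gamma_2$. Let $I_\gamma$ be the mutual information of the registers. Set $K=\delta W/2ed$. Since $6>2e$, we can choose $\theta\in(0,1)$ and $u'>u$, arbitrarily close to $u$, such that
\begin{equation}
\bar\sigma(u'+W)^a\le\theta^2K .
\label{theta}
\end{equation}
Consider $n$ copies of the theory, with the sum of their Hamiltonians and the maps $\gamma_i^{\otimes n}$. Condition (\ref{causal}) holds with the same $\delta$. Project $\psi^{\otimes n}$ onto total energies at most $E_*=nu'$, and normalize. By the law of large numbers this changes the state by $o(1)$ in norm. The register dimensions are only exponential in $n$, so Fannes' inequality \cite{AF} shows that their mutual information is $nI_\gamma+o(n)$. We apply (\ref{ident}) to this projected state.

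For $h$ we use a product of Ingham's type \cite{Ingham},
\begin{eqnarray}
h(\omega)&=&C\prod_{i\ge1}\Big(\frac{\sin t_i\omega}{t_i\omega}\Big)^2,\nonumber\\
t_i&=&\frac{e}{nW}\min\big\{1,(nK/i)^{1/a}\big\}.
\end{eqnarray}
Comparison with an integral gives $2\sum_it_i\le2eK/[W(1-a)]=\delta$. Each $\sin(t_i\omega)/t_i\omega$ is the Fourier transform of the uniform distribution on $[-t_i,t_i]$, so $h$ has the required form. For $|\omega|\le1/\delta$ the product is at least $\cos1>\frac12$, and therefore $C\le\delta$. For $\omega\ge nW$ define
\begin{equation}
\Lambda(\omega)=nK(\omega/nW)^a .
\end{equation}
The indices $i\le\Lambda(\omega)$ have $t_i\omega\ge e$, so $h(\omega)\le\delta e^{2-2\Lambda(\omega)}$. Integrating,
\begin{equation}
f(\omega)\le e^{-2\theta\Lambda(\omega)}\,\delta e^2nW\int_1^\infty e^{-2(1-\theta)nKz^a}dz .
\end{equation}
For large $n$ we thus have $f(\omega)\le e^{-2\theta\Lambda(\omega)}$ for all $\omega\ge nW$.

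The number of levels of the $n$ copies with energy at most $nz$ is bounded by $e^{n\beta z}Z(\beta)^n$ for every $\beta$, and hence by $e^{ns(z)}$. Consider a level with $\omega_j=E_j-nu'>nW$. Then $E_j\le n(u'+W)(\omega_j/nW)$, so (\ref{theta}) gives $j\le e^{\theta^2\Lambda(\omega_j)}$. Consequently
\begin{equation}
\sum_{\omega_j>nW}f(\omega_j)^{1/2}\le\sum_{j\ge1}\min\big\{j^{-1/\theta},e^{-\theta nK}\big\},
\end{equation}
which tends to zero as $n\to\infty$ by dominated convergence. The maps $\gamma_i^{\otimes n}$ are contractions. For large $n$, then, (\ref{ident}) gives an expansion (\ref{exp}) of the state of the registers with $N\le2e^{ns(u'+W)}$. By (\ref{rank}),
\begin{equation}
nI_\gamma+o(n)\le ns(u'+W)+O(1).
\end{equation}
Let $n\to\infty$, then $u'\to u$, and take the supremum over the maps. This proves (\ref{general}).

We return to the ball. On the unit sphere, $\M_\epsilon$ belongs to a cap of polar angle $2\arctan(1-\epsilon)\le\frac\pi2-\epsilon$. It stays inside $\M$ under evolution by $L$ for $|t|\le\epsilon$. Applying (\ref{general}) with $H=L$, $\delta=\epsilon$, $\psi=\xi_\rho$ and $u=2U$ proves (\ref{upper}).

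In the limit considered in (\ref{main}), a single $W=O(U^a/\epsilon)=o(U)$ is admissible in (\ref{upper}) for all energies up to $3U$. This gives the upper half of (\ref{main}). For the lower half, fix $\zeta\in(0,1)$, use (\ref{lower}) with $u=2(1-\zeta)U$, and write $U_i=x_iu/2$. By (\ref{upper}), $\Sigma_\epsilon(U_i)\le\frac12s(u)(x_i^a+o(1))$. So (\ref{lower}) implies
\begin{equation}
x_1+x_2\le2+o(1),\qquad x_1^a+x_2^a\ge2-o(1).
\end{equation}
Strict concavity of $x^a$ forces $x_1,x_2\to1$. Eventually $U_1\le U$, and then
\begin{eqnarray}
\Sigma_\epsilon(U)&\ge&(1-o(1))\,s(u)-\Sigma_\epsilon(U_2)\nonumber\\
&\ge&\big(\tfrac12-o(1)\big)\,s(u).
\end{eqnarray}
Letting $\zeta\to0$ completes the proof of (\ref{main}). The vectors $\xi_\rho$ also show that the leading coefficient in (\ref{general}) cannot be lowered in any of these theories.

We can now forbid collapse. In four dimensions write $\kappa=g\pi^4/45$, so that $g$ is the usual effective number of massless species. The condition $U/R\le R/2G$ means $U\le A/8\pi G$. For a thin shell whose thickness satisfies $\epsilon R\gg R^{1/2}G^{1/4}$, Eq.~(\ref{main}) becomes
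\begin{eqnarray}
\sup S_\epsilon&\simeq&2\pi\Big(\frac{g}{45}\Big)^{1/4}\Big(\frac{A}{12\pi G}\Big)^{3/4}\nonumber\\
&\approx&0.16\,g^{1/4}(A/G)^{3/4}.
\label{final}
\end{eqnarray}
By (\ref{prep}), the same expression is an asymptotic upper bound for the states prepared inside B with ordinary energy $E\le R/2G$. In higher dimensions the threshold is $U\sim A/G$, and the scaling is $(A/G)^{(d-1)/d}$.

\head{Conclusions}

The $A^{3/4}$ law for bulk entanglement does not depend on a box, on weak coupling, or on neglecting the interaction across the boundary. It follows from causality and the Stefan-Boltzmann law, and the coefficient in (\ref{main}) is attained in every conformal theory that obeys that law. Only a mean energy is constrained and no states are removed from the Hilbert space. This supports the proposal of \cite{BuH} that entropy bounds limit what can be realized.

Three limitations should be stated. First, the coefficient is sharp for the local energy $U$. In terms of the Minkowski energy $E$ we have only an upper bound, and only for states prepared inside the ball. Second, for shells thinner than a thermal wavelength, (\ref{upper}) still gives the finite bound
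\begin{equation}
\Sigma_\epsilon(U)\le\frac{\bar\sigma}{2}\max\big\{(4U)^a,\,(12d\bar\sigma/\epsilon)^{d-1}\big\},
\end{equation}
on taking $2W=\max\{4U,(12d\bar\sigma/\epsilon)^d\}$. Its second entry exceeds the expected boundary term $\epsilon^{2-d}$ by one power of $1/\epsilon$. Third, as in \cite{tHooft,BuH}, gravity enters only as a ceiling on the energy. Strongly curved configurations, which can hold more entropy \cite{monsters}, are not covered.

\end{document}
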